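\documentclass{llncs}
\usepackage{amssymb, amsmath}
\newcommand{\boxi}{\ensuremath{\mathrm{box}}}
\begin{document}
\pagestyle{plain}
\title{Boxicity of Dense Subgraphs of Hypercubes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The boxicity $\boxi(G)$ of a graph $G$ is the least $k$ for which $G$ can be realised as the intersection graph of axis-parallel boxes in $\mathbb{R}^k$. For the $d$-dimensional hypercube $H_d$, the best known bounds are exponentially far apart: $\Omega(\log\log d)$ and $O(\log d/\log\log d)$. We show that $\log\log d$ is the correct scale once an arbitrarily small proportion of the edges may be deleted. For every $0<\varepsilon<1$, the hypercube has a spanning subgraph with at least a $1-\varepsilon$ fraction of its edges and boxicity $O(\varepsilon^{-1}(\log\log d)^2)$. Conversely, every subgraph with at least a $2^{-\sqrt{\log d}}$ fraction of the edges has boxicity $\Omega(\sqrt{\log\log d})$.

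The upper bound comes from reading a binary string as a setting of a switching network, and it also applies to the dimension of two consecutive levels of the Boolean lattice. Representations by linear functions cannot achieve it: they need $\Theta(\log d/\log\log d)$ coordinates even if most edges may be deleted. The order of $\boxi(H_d)$ itself remains open.
\end{abstract}

\section{Introduction}
A \emph{$k$-box} is a product of $k$ closed intervals of the real line. A \emph{$k$-box representation} of a graph $G$ assigns a $k$-box to each vertex so that two boxes meet exactly when their vertices are adjacent. The least positive $k$ for which such a representation exists is the \emph{boxicity} of $G$, written $\boxi(G)$. The \emph{hypercube} $H_d$ is the graph on $\{0,1\}^d$ in which two strings are adjacent when they differ in a single coordinate.

\subsection{Background}
Boxicity goes back to Roberts \cite{Roberts}. Adiga, Bhowmick and Chandran \cite{ABC} tied it to the dimension of posets, and bounds have passed between the two subjects ever since. Chandran, Mathew and Sivadasan \cite{CMS} estimated the boxicity of fully subdivided graphs and gave two applications. The first was the bound $O(\Delta\log\log\Delta)$ for line graphs of maximum degree $\Delta$. For line graphs of simple graphs, Scott and Wood \cite{SW} have since obtained the optimal order $O(\Delta)$. The second was
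\[\boxi(H_d)\ge \tfrac12\left(\lceil\log_2\log_2 d\rceil+1\right),\]
which answered a question of Chandran and Sivadasan \cite{CS}.

The order of this lower bound has not been improved. The upper bound $O(d/\log d)$ of \cite{CS} was lowered to $O(\log d/\log\log d)$ by Chandran, Imrich, Mathew and Rajendraprasad \cite{CIMR}. They reduced the problem to an older one, that of finding the dimension of two consecutive levels of the Boolean lattice. For that problem Brightwell, Kierstead, Kostochka and Trotter \cite{BKKT} proved the bound $O(\log d)$, and Kostochka \cite{Kos} proved $O(\log d/\log\log d)$. The best lower bound for the middle levels is $\Omega(\log\log d)$ and comes from Spencer's work on scrambling permutations \cite{Spencer}. Thus both problems have the same exponential gap.

\subsection{An Equivalent Formulation for Bipartite Graphs}
Let $X$ and $Y$ be finite sets. We call $R\subseteq X\times Y$ a \emph{$t$-relation} if there are functions $f_1,\ldots,f_t:X\to\mathbb{R}$ and $g_1,\ldots,g_t:Y\to\mathbb{R}$ such that
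\[(x,y)\in R\iff f_j(x)\le g_j(y)\mbox{ for every } j.\]
The least such $t$ is known as the Ferrers dimension of $R$ (see \cite{Cogis}). Since the sets are finite, any linearly ordered set may be used in place of $\mathbb{R}$. The following connection with boxicity is standard; compare \cite{ABC}.

\begin{lemma}
\label{boxlemma}
Let $G$ be a bipartite graph with parts $X,Y$ and edge set $R\subseteq X\times Y$. Then $R$ is a $2\boxi(G)$-relation. If $R$ is a $t$-relation, then $\boxi(G)\le t+2$.
\end{lemma}
\begin{proof}
Two intervals meet exactly when two inequalities between their endpoints hold, which gives the first statement. For the second, take a large $M$, and in coordinate $j\le t$ assign $[f_j(x),M]$ to $x\in X$ and $[-M,g_j(y)]$ to $y\in Y$. In coordinate $t+1$, assign distinct points to the vertices of $X$ and an interval containing all these points to each vertex of $Y$. In coordinate $t+2$, do the same with $X$ and $Y$ exchanged.
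\qed
\end{proof}

\subsection{Preliminaries}
All graphs are finite and simple, all logarithms are to the base $2$, and $[n]=\{1,\ldots,n\}$. The \emph{weight} of a binary string is its number of ones, and $e_i$ is the string whose only one is in coordinate $i$. We write $X_d$ and $Y_d$ for the vertices of $H_d$ of even and odd weight respectively, and we regard $E(H_d)$ as a subset of $X_d\times Y_d$. The \emph{direction} of an edge is the coordinate in which its ends differ. Two distinct vertices of $H_d$ have at most two common neighbours.

For $0<\varepsilon<1$, let $\boxi_\varepsilon(H_d)$ be the least boxicity of a spanning subgraph of $H_d$ with at least $(1-\varepsilon)|E(H_d)|$ edges.

\subsection{Our Results}
We prove that there are absolute constants $c,C>0$ such that, for every fixed $0<\varepsilon<1$ and all large $d$,
\[c\,(\log\log d)^{1/2}\le \boxi_\varepsilon(H_d)\le \frac{C}{\varepsilon}\,(\log\log d)^2 .\]
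The upper bound holds for all $d\ge4$ and all $\varepsilon$. Hence deleting a vanishing proportion of the edges gives an exponential improvement over the bound of \cite{CIMR,Kos}. The same is true for the dimension of two consecutive levels of the Boolean lattice. For any fixed $\alpha>0$, keeping only a $(\log d)^{-\alpha}$ fraction of the edges brings the boxicity down to $O(\log\log d)$.

The main step reduces dimension $m^5$ to dimension $2m^4$ at an additive cost which does not depend on $m$. A string is read as a setting of a switching network, so that flipping a bit exchanges the continuations of two lines through the network. The smaller hypercube identifies one of these two lines, and a few lexicographic orders then identify the other.

The lower bound does not follow from \cite{CMS}. That argument needs a large fully subdivided complete graph, and counting guarantees one only of order about $\varepsilon^{-1/2}$. We use long walks instead.

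We also show that representations by linear functions need $\Theta(\log d/\log\log d)$ coordinates, even when they are allowed to lose all but a $d^{-1/2}$ fraction of the edges. So Kostochka's bound is the limit of such representations.

We do not determine the order of $\boxi(H_d)$ itself. Our construction loses some edges at every step, and the known bounds for the whole hypercube are unchanged.

\section{Comparing Strings with Few Inequalities}
A \emph{rectangle} is a set $X'\times Y'$ with $X'\subseteq X$ and $Y'\subseteq Y$.

\begin{lemma}
\label{ruleslemma}
\begin{enumerate}
\item[(i)] The intersection of an $s$-relation and a $t$-relation is an $(s+t)$-relation.
\item[(ii)] If $R$ is a $t$-relation, so is $\{(x,y)\mid (\phi(x),\psi(y))\in R\}$ for any maps $\phi,\psi$.
\item[(iii)] If $R$ is a $t$-relation and $Q$ is a rectangle, then the set of pairs satisfying ``if $(x,y)\in Q$ then $(x,y)\in R$'' is a $t$-relation.
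\item[(iv)] A rectangle and its complement are $1$-relations, and $\{(x,y)\mid\phi(x)=\psi(y)\}$ is a $2$-relation.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (i) and (ii) are immediate. For (iii), let $Q=X'\times Y'$, and redefine every $f_j$ to be $-\infty$ outside $X'$ and every $g_j$ to be $+\infty$ outside $Y'$. Taking $R=\emptyset$ gives the complement of $Q$. To get $Q$ itself, let $f$ be $0$ on $X'$ and $1$ elsewhere, and let $g$ be $0$ on $Y'$ and $-1$ elsewhere. An equality is a pair of inequalities.
\qed
\end{proof}

The next two lemmas are in the spirit of the constructions in \cite{BKKT,Kos}. The first will start our recursion.

\begin{lemma}
\label{baselemma}
For $d\ge2$, $E(H_d)$ is an $8\lceil\log d\rceil$-relation.
\end{lemma}
\begin{proof}
Choose $\lceil\log d\rceil$ partitions of $[d]$ into two parts so that any two coordinates are separated by one of them. Fix one of these partitions. Classifying strings by the parities of their weights on the two parts divides $X_d\times Y_d$ into four rectangles. In each rectangle there is exactly one part on which the parities of $x$ and $y$ agree, and we require $x$ and $y$ to be equal on that part. By Lemma \ref{ruleslemma}, this is an $8$-relation.

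Every edge meets the requirement for every partition. A non-adjacent pair differs in at least two coordinates, so it fails the requirement for a partition separating them.
\qed
\end{proof}

\begin{lemma}
\label{lexlemma}
Let $I$ be a finite set. Suppose that each $v\in X\cup Y$ has a \emph{status} $\sigma_i(v)\in\{0,1\}$ and an arbitrary \emph{content} $c_i(v)$ for every $i\in I$. Then there is a $4$-relation $\Lambda$ with the following property. Whenever $\sigma(y)-\sigma(x)=e_a$ for some $a\in I$,
\[(x,y)\in\Lambda\iff c_i(x)=c_i(y)\mbox{ for all } i\neq a .\]
\end{lemma}
\begin{proof}
Let $I=[n]$ and encode the contents as real numbers. Associate with each $v$ the four sequences
\[(\sigma_1,\zeta c_1,\sigma_2,\zeta c_2,\ldots,\sigma_n,\zeta c_n)\quad\mbox{and}\quad(\sigma_n,\zeta c_n,\ldots,\sigma_1,\zeta c_1),\qquad \zeta\in\{1,-1\}.\]
Put $(x,y)$ in $\Lambda$ if each sequence of $x$ is lexicographically at most the corresponding sequence of $y$.

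Let $\sigma(y)-\sigma(x)=e_a$. If the contents agree outside $a$, then all four comparisons are decided at $\sigma_a$, where $y$ is larger. If they disagree at some $i<a$, then the two comparisons of the first kind are decided at $\zeta c_i$ for the least such $i$. They have opposite outcomes, so $(x,y)\notin\Lambda$. The case $i>a$ is symmetric.
\qed
\end{proof}

\section{Switching Networks}
\label{networksection}
Let $k$ be even. A \emph{network} with $k$ wires and $m$ layers is a sequence of $m$ perfect matchings on the set $[k]$ of wires. The matching edges are called \emph{switches}. There are $n=km/2$ of them, and we identify them with the coordinates of $H_n$.

A string $v\in\{0,1\}^n$ determines $k$ \emph{lines}. Line $i$ starts on wire $i$ and passes through the layers in order. In each layer it visits the switch $s$ containing its current wire. It moves to the other wire of $s$ if $v_s=1$, and stays where it is if $v_s=0$. The sequence of $m+1$ wires that it occupies is its \emph{route}, and the last of these is its \emph{end}. Distinct lines always occupy distinct wires, so exactly two lines \emph{meet} at each switch. The route of a line determines the bit at every switch that the line visits.

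Suppose that $x$ and $y$ differ only at the switch $s$. The lines which avoid $s$ have the same routes in $x$ and $y$, and the two lines which meet at $s$ exchange their continuations after $s$. In particular, these two lines exchange their ends.

Let $h_i(v)\in\{0,1\}$ be the parity of the number of layers in which line $i$ moves to a wire with a larger number, and let $h(v)=(h_1(v),\ldots,h_k(v))$.

\begin{lemma}
\label{homlemma}
The map $h$ sends $X_n$ to $X_k$, $Y_n$ to $Y_k$, and edges of $H_n$ to edges of $H_k$.
\end{lemma}
\begin{proof}
At a switch with bit $1$ exactly one line moves to a larger wire, and at a switch with bit $0$ none does. So the weights of $v$ and $h(v)$ have the same parity. If $x$ and $y$ are adjacent, only two routes change. Then $h(x)$ and $h(y)$ differ in at most two coordinates, and by parity in exactly one.
\qed
\end{proof}

For $A,B\subseteq[k]$, let $N_{A,B}(v)$ be the number of lines which start in $A$ and end in $B$. Let $(x,y)$ be an edge and let $a,a'$ be the lines meeting at the flipped switch. Suppose that line $a$ ends at $b'$ in $x$ and at $b$ in $y$. Since the two lines exchange their ends,
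\begin{equation}
\label{countequation}
N_{A,B}(y)-N_{A,B}(x)=\big(\mathbf{1}_A(a)-\mathbf{1}_A(a')\big)\big(\mathbf{1}_B(b)-\mathbf{1}_B(b')\big).
\end{equation}
For $\eta\in\{0,1\}$, let $S_{A,\eta}(v)$ be the number of $i\in A$ with $h_i(v)=\eta$. We say that a pair $(x,y)\in X_n\times Y_n$ \emph{triggers} the triple $(A,B,\eta)$ if
\[S_{A,\eta}(y)\equiv S_{A,\eta}(x)+1\quad\mbox{and}\quad N_{A,B}(y)\equiv N_{A,B}(x)+1\pmod 3 .\]
The pairs which trigger a given triple form a union of nine rectangles.

\begin{lemma}
\label{inferencelemma}
For each triple $(A,B,\eta)$ there is a $108$-relation $T(A,B,\eta)\subseteq X_n\times Y_n$ with the following properties.
\begin{enumerate}
\item[(a)] It contains every edge of $H_n$.
\item[(b)] Suppose that $(x,y)\in T(A,B,\eta)$ triggers $(A,B,\eta)$ and that $h(x),h(y)$ are adjacent. Then all but two lines have the same route in $x$ and $y$.
\end{enumerate}
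\end{lemma}
\begin{proof}
We apply Lemma \ref{lexlemma} three times.
\begin{itemize}
\item For $\Lambda_1$ the index set is $A$. The status of $i$ is $1$ exactly when $h_i=\eta$, and its content is the route of line $i$.
\item For $\Lambda_2$ the index set is $B$. The status of $i$ is $1$ exactly when the line ending at $i$ starts in $A$, and its content is the route of that line.
\item For $\Lambda_3$ the index set is $[k]\setminus A$. The status of $i$ is $1$ exactly when line $i$ ends outside $B$, and its content is the route of line $i$.
\end{itemize}
Let $T(A,B,\eta)$ consist of the pairs which either do not trigger $(A,B,\eta)$ or lie in $\Lambda_1\cap\Lambda_2\cap\Lambda_3$. By Lemma \ref{ruleslemma}, it is a $(9\cdot12)$-relation.

Suppose that $(x,y)$ triggers $(A,B,\eta)$ and that $h(x),h(y)$ differ only in coordinate $a$. Then $S_{A,\eta}(y)-S_{A,\eta}(x)$ lies in $\{-1,0,1\}$ and so equals $1$. Hence $a\in A$, and the first status vector increases by $e_a$ from $x$ to $y$. Thus $(x,y)\in\Lambda_1$ if and only if
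\begin{quote}
(C1) the routes starting in $A\setminus\{a\}$ are the same in $x$ and $y$.
\end{quote}
Assume (C1). Then $N_{A,B}(y)-N_{A,B}(x)$ also lies in $\{-1,0,1\}$ and so equals $1$. Hence line $a$ ends outside $B$ in $x$, and at some $b\in B$ in $y$. The routes from $A$ to $B$ in $y$ are those in $x$ together with the route of line $a$. So the second status vector increases by $e_b$, and $(x,y)\in\Lambda_2$ if and only if
\begin{quote}
(C2) the routes ending in $B\setminus\{b\}$ are the same in $x$ and $y$.
\end{quote}
Assume (C2) as well. In $x$, the line ending at $b$ starts at some $a'\notin A$. The routes from $[k]\setminus A$ to $B$ in $x$ are those in $y$ together with the route of line $a'$. So the third status vector increases by $e_{a'}$, and $(x,y)\in\Lambda_3$ if and only if
\begin{quote}
(C3) the routes starting outside $A\cup\{a'\}$ are the same in $x$ and $y$.
\end{quote}
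Conditions (C1) and (C3) together give (b).

For (a), let $(x,y)$ be an edge which triggers the triple. By Lemma \ref{homlemma}, the analysis above applies, and $a\in A$ is one of the two lines at the flipped switch. The right side of (\ref{countequation}) is $1$. So the other line starts outside $A$, and exactly one of the two exchanged ends lies in $B$, namely the end of line $a$ in $y$. No other route changes, and therefore (C1), (C2) and (C3) hold.
\qed
\end{proof}

\section{Boxicity of Almost All of a Hypercube}
A \emph{$(t,p)$-scheme} for $H_d$ is a random subset $R$ of $E(H_d)$ which is always a $t$-relation in $X_d\times Y_d$ and which contains each edge with probability at least $p$. Padding strings with zeros turns a scheme for $H_n$ into a scheme with the same parameters for $H_d$, for every $d\le n$.

\begin{lemma}
\label{steplemma}
Let $m\ge q\ge8$ be integers. If $H_{2m^4}$ has a $(t,p)$-scheme, then $H_{m^5}$ has a $\big(t+866q,\ (1-3/q)p\big)$-scheme.
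\end{lemma}
\begin{proof}
Let $k=2m^4$ and $n=km/2=m^5$. We make the following random choices independently.
\begin{itemize}
\item Draw $R'$ from the scheme for $H_k$.
\item For each of $m$ layers, choose a uniform permutation $\pi$ of $[k]$, and let the $i$-th switch of the layer be $\{\pi(2i-1),\pi(2i)\}$.
\item Choose uniform subsets $A_1,B_1,\ldots,A_q,B_q$ of $[k]$.
\item Choose a uniform function $\psi:\mathbb{Z}_3^q\to[q]$.
\end{itemize}
Let $N(v)\in\mathbb{Z}_3^q$ be the vector of residues of $N_{A_1,B_1}(v),\ldots,N_{A_q,B_q}(v)$. Let $R$ consist of the pairs $(x,y)\in X_n\times Y_n$ such that
\begin{enumerate}
\item[(i)] $(h(x),h(y))\in R'$;
\item[(ii)] no two lines of $x$ meet more than twice;
\item[(iii)] $\psi(N(x))\ne\psi(N(y))$;
\item[(iv)] $(x,y)\in T(A,B,\eta)$ for all $j\in[q]$, $A\in\{A_j,[k]\setminus A_j\}$, $B\in\{B_j,[k]\setminus B_j\}$ and $\eta\in\{0,1\}$.
\end{enumerate}
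Condition (ii) defines a rectangle, and (iii) excludes $q$ rectangles. By Lemma \ref{ruleslemma}, the number of inequalities needed for $R$ is at most $t+1+q+8q\cdot108\le t+866q$.

We first show that every $(x,y)\in R$ is an edge. By (i), $h(x)$ and $h(y)$ differ in a single coordinate $a$. By (iii), there is a $j$ with $N_{A_j,B_j}(x)\not\equiv N_{A_j,B_j}(y)\pmod3$. Complementing either $A$ or $B$ changes the sign of $N_{A,B}(y)-N_{A,B}(x)$. So we may choose $A\in\{A_j,[k]\setminus A_j\}$ containing $a$, and then choose $B\in\{B_j,[k]\setminus B_j\}$ so that this difference is $1$ modulo $3$. With $\eta=h_a(y)$, the pair triggers $(A,B,\eta)$.

By (iv) and Lemma \ref{inferencelemma}(b), all but two lines have the same route in $x$ and $y$. The strings agree at every switch visited by an unchanged line. Hence they can differ only where the two exceptional lines meet in $x$. By (ii), they differ in at most two coordinates. Their weights have opposite parities, so they are adjacent.

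Now fix an edge $(x,y)$. It satisfies (iv) by Lemma \ref{inferencelemma}(a). Given the earlier layers, two specified lines of $x$ meet in the next layer with probability $1/(k-1)$. Therefore (ii) fails with probability at most
\[\binom k2\binom m3\frac1{(k-1)^3}\le\frac{m^3}{k}\le\frac1q .\]
For any fixed network, (\ref{countequation}) shows that $N(x)$ and $N(y)$ differ in each entry independently with probability $1/4$. So (iii) fails with probability at most $(3/4)^q+1/q\le2/q$. Finally, $(h(x),h(y))$ is an edge of $H_k$ by Lemma \ref{homlemma}. Hence (i) holds with probability at least $p$, conditionally on all the choices other than $R'$. Thus $(x,y)\in R$ with probability at least $(1-3/q)p$.
\qed
\end{proof}

\begin{theorem}
\label{uppertheorem}
For all integers $d\ge4$ and $q\ge8$, the hypercube $H_d$ has a $(t,p)$-scheme with
\[t+2\le 6200\,q\log\log d\qquad\mbox{and}\qquad p\ge(\log d)^{-42/q}.\]
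\end{theorem}
\begin{proof}
Let $D=\max(2^{50},q^5)$. If $d>D$, put $m=\lceil d^{1/5}\rceil\ge q$. Lemma \ref{steplemma} derives a scheme for $H_d$ from a scheme in dimension
\[2m^4\le32d^{4/5}\le d^{9/10}.\]
Repeat this reduction until the dimension is at most $D$. The dimension stays at least $2$, so the number of reductions is at most $\log\log d/\log(10/9)\le7\log\log d$. In the last dimension, Lemma \ref{baselemma} gives a $(50q,1)$-scheme, because $8\lceil\log D\rceil\le50q$. We obtain
\[t\le50q+866q\cdot7\log\log d\qquad\mbox{and}\qquad p\ge(1-3/q)^{7\log\log d}.\]
Since $1-3/q\ge2^{-6/q}$, the theorem follows.
\qed
\end{proof}

\begin{corollary}
\label{boxcorollary}
For $d\ge4$ and $0<\varepsilon<1$, we have $\boxi_\varepsilon(H_d)=O(\varepsilon^{-1}(\log\log d)^2)$. For $0<\alpha<1$, there is a spanning subgraph of $H_d$ with at least $(\log d)^{-\alpha}|E(H_d)|$ edges and boxicity $O(\alpha^{-1}\log\log d)$.
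\end{corollary}
\begin{proof}
Some outcome of a $(t,p)$-scheme contains at least $p|E(H_d)|$ edges. By Lemma \ref{boxlemma}, it defines a graph of boxicity at most $t+2$. For the first statement take $q=\lceil42\varepsilon^{-1}\log\log d\rceil$, so that $p\ge2^{-\varepsilon}\ge1-\varepsilon$. For the second take $q=\lceil42/\alpha\rceil$.
\qed
\end{proof}

\begin{corollary}
Let $P$ be the poset formed by two consecutive levels of the Boolean lattice on $[d]$, where $d\ge4$. By deleting at most an $\varepsilon$ fraction of the comparabilities of $P$, one can obtain a poset of dimension $O(\varepsilon^{-1}(\log\log d)^2)$.
\end{corollary}
\begin{proof}
Use the first scheme of the previous proof, and choose an outcome which keeps at least a $1-\varepsilon$ fraction of the edges between the two levels. Let $X$ be the lower level and $Y$ the upper one. After negating the functions if necessary, the kept edges form a $t$-relation in $X\times Y$. For each $j$, sort $X\cup Y$ by the values of $f_j$ and $g_j$, putting elements of $X$ first in case of ties. Add two linear orders which put $X$ below $Y$ and are opposite to each other inside each level. The intersection of these $t+2$ orders is the required poset.
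\qed
\end{proof}

\section{Linear Representations}
In this section $X$ and $Y$ are the sets of strings in $\{0,1\}^d$ of weights $\lfloor d/2\rfloor$ and $\lfloor d/2\rfloor+1$. A $t$-relation is \emph{linear} if it can be defined with $f_j(x)=\langle w_j,x\rangle$ and $g_j(y)=\langle w_j,y\rangle+c_j$, where $w_j\in\mathbb{R}^d$ and $c_j\in\mathbb{R}$. The upper bound in the next theorem is Kostochka's \cite{Kos}. We include a proof in order to exhibit its linearity.

\begin{theorem}
The edges between $X$ and $Y$ form a linear $t$-relation with $t=O(\log d/\log\log d)$. Any linear $t$-relation which consists only of such edges, and contains at least a $d^{-1/2}$ fraction of them, has $t=\Omega(\log d/\log\log d)$.
\end{theorem}
\begin{proof}
Let $s$ be the least integer with $s!\ge d$, and label the coordinates by distinct permutations of $[s]$. Let $B_{i,r}$ be the set of coordinates whose label has $i$ in position $r$. For each $i\in[s]$ and $\zeta\in\{1,-1\}$, order the strings lexicographically by their weight on $B_{i,1}$, then by $\zeta$ times the binary number written on $B_{i,1}$, then by the same two quantities for $B_{i,2}$, and so on. Each of these $2s$ orders is induced by a linear function. A string $x$ precedes $y$ in both orders for $i$ exactly when $y$ has the larger weight on the first $B_{i,r}$ where they differ. Every edge has this property.

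Conversely, let $(x,y)$ have this property for all $i$. Suppose that the labels of all coordinates where $x$ and $y$ differ begin with $i_1,\ldots,i_{r-1}$. For every other $i$, either the strings agree on $B_{i,r}$ or $y$ has the larger weight there. The total excess weight of $y$ is $1$, so the differences lie in a single $B_{i,r}$. By induction on $r$, the strings differ in just one coordinate.

For the lower bound, put $v_j(a)=w_j(a)+c_j$ for $a\in[d]$. An edge of direction $a$ belongs to the relation exactly when $v_j(a)\ge0$ for all $j$. Let $S_0$ be the set of such directions, so that $|S_0|\ge\sqrt d$. It suffices to prove $|S_0|<4t(2t^3)^t$. Suppose otherwise.

Let $J\subseteq[t]$ be a largest set for which there is an $S\subseteq S_0$ with $|S|\ge4t(2t^3)^{t-|J|}$ and
\[\max_S v_j\le(1+1/t)\min_S v_j\qquad\mbox{for all } j\in J.\]
For $j\notin J$, let $M_j=\max_S v_j$. Call $a\in S$ \emph{small} if $v_j(a)\le M_j/t$ for all $j\notin J$.

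\textbf{case 1}: At most $2t$ elements of $S$ are small. Then for some $j\notin J$, at least $|S|/(2t)$ elements have $v_j(a)\in(M_j/t,M_j]$. At least $|S|/(2t^3)$ of these have their values in one interval of length $M_j/t^2$. So $j$ can be added to $J$, a contradiction.

\textbf{case 2}: At least $2t+1$ elements of $S$ are small. Choose a set $U\subseteq S$ of $t+1$ elements which contains a maximiser of $v_j$ for each $j\notin J$. Choose a set $W$ of $t$ small elements outside $U$. Then $\sum_U v_j\ge\sum_W v_j$ for every $j\in[t]$. Take $x\in X$ with ones on $W$ and zeros on $U$, and obtain $y\in Y$ by flipping the coordinates in $U\cup W$. We have $g_j(y)-f_j(x)=\sum_U v_j-\sum_W v_j\ge0$ for all $j$. So the relation contains a non-adjacent pair, a contradiction.
\qed
\end{proof}

\section{Lower Bound for Boxicity of a Dense Subgraph}
Let $d\ge4$, and let $G$ be a spanning subgraph of $H_d$ whose edge set is a $t$-relation. For each $j\in[t]$, sort the vertices by the values of $f_j$ and $g_j$, putting vertices of $X_d$ first in case of ties. This gives linear orders $<_1,\ldots,<_t$ such that $x\in X_d$ and $y\in Y_d$ are adjacent in $G$ exactly when $x<_jy$ for all $j$.

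A nonempty subgraph $F$ of $G$ is \emph{$\delta$-dense} if $|E(F)|\ge\delta d|V(F)|$. The order $<_j$ is \emph{idle} on $F$ if $x<_jy$ for all $x\in X_d\cap V(F)$ and $y\in Y_d\cap V(F)$. We shall make the orders idle one at a time, while keeping a dense subgraph. Throughout this section we assume that
\[0<\delta\le(64\log d)^{-t}.\]

Fix $j$. For $0\le s\le d$, cut the order $<_j$ into consecutive \emph{$s$-blocks} of $2^s$ vertices. Let $\ell_j(u,v)$ be the least $s$ for which $u$ and $v$ lie in one $s$-block. When $uv$ is an edge, we call this its \emph{$j$-level}, and we call edges higher or lower accordingly. If $\ell_j(u,v)\neq\ell_j(v,u')$, then $\ell_j(u,u')$ is the larger of the two.

The next definition adapts the familiar distinction between heavy and light children in a tree \cite{ST}. Let $u$ be a vertex, let $c$ be a direction, and let $w$ be the neighbour of $u$ in $H_d$ in direction $c$. We call $s\ge1$ a \emph{jump} of $(u,c)$ if the $s$-block of $u$ contains at least twice as many $H_d$-neighbours of $w$ as the $(s-1)$-block of $u$. Each pair $(u,c)$ has at most $\log d$ jumps in each order.

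A \emph{cherry} of $F$ is an ordered triple $(u,v,u')$ with $uv,vu'\in E(F)$ and $u\ne u'$. Its end $u$ is \emph{light} if $\ell_j(u,u')$ is a jump of $(u,c)$, where $c$ is the direction of $vu'$. Lightness of $u'$ is defined symmetrically. Both definitions refer to the same vertex $w$, the fourth vertex of the $4$-cycle of $H_d$ through $u,v,u'$. The smallest block containing $u$ and $u'$ has one of them in each half. Hence \emph{at least one end of every cherry is light}.

A cherry is \emph{$j$-regular} if its two edges have different $j$-levels and the end belonging to the higher edge is not light. In that case the end belonging to the lower edge is light.

\begin{lemma}
\label{idlelemma}
Let $\delta^{10}d\ge1$. Suppose that a subgraph $F$ with $n\ge1$ vertices has at least $\delta d^2n$ cherries which are not $j$-regular. Then $<_j$ is idle on some $\delta^{10}$-dense subgraph of $F$.
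\end{lemma}
\begin{proof}
Put $\rho=\delta^2$. We first find a set $E'$ of at least $\rho dn$ edges of $F$ such that, on one side of the bipartition, the edges of $E'$ at each vertex have at most $1/\rho$ different levels.

At least half of the irregular cherries $(u,v,u')$ are of one of two kinds: either the two edges have the same level, or $uv$ is higher and $u$ is light. Keep at least $\delta d^2n/8$ cherries of one kind, all with $v$ on the same side. Let $E'$ consist of the edges which occur as $uv$ in at least $\delta d/16$ kept cherries. There are at most $dn$ edges, and each occurs at most $d$ times, so $|E'|\ge\delta dn/16\ge\rho dn$.

For the first kind, each level of an edge of $E'$ at $v$ is shared by at least $\delta d/16$ edges at $v$. So there are at most $16/\delta$ such levels. For the second kind, each level of an edge of $E'$ at $u$ is a jump of $(u,c)$ for at least $\delta d/16$ directions $c$. So there are at most $16\log d/\delta$ such levels. Both bounds are at most $1/\rho$.

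From now on, write each edge of $E'$ as $uv$, with $v$ on the side having few levels. Let $r=\lfloor\rho^2d/8\rfloor$, and note that $r\ge\rho^2d/16$. Group the edges of $E'$ into classes according to $v$ and the level. Call $u'$ a \emph{partner} of $uv$ if $u'v$ is another edge of the same class and $u$ is light in $(u,v,u')$. Of any two edges in a class, one supplies a partner for the other. So at most $4r$ edges of each class have fewer than $2r$ partners. Discard these edges. At most $4rn/\rho\le\rho dn/2$ edges are lost.

For each $u$, list the pairs $(c,p)$ with $p$ a jump of $(u,c)$ in nondecreasing order of $p$, and mark every $r$-th entry. At most $d\log d/r$ entries are marked. Consider a surviving edge $uv$ of level $s$. Its partners lie in the $(s-1)$-block of $u$, and they give distinct entries of the list. There is a marked entry between the $(r+1)$-th and the $2r$-th of these entries, inclusive. Its jump $p$ satisfies $1\le p\le s-1$, and the $p$-block of $u$ contains at least $r$ neighbours of $v$.

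Let $\lambda$ be the integer in $[p,s-1]$ divisible by the largest power of two, say $2^i$. It is the only multiple of $2^i$ in this interval. Hence it is determined by $(p,i)$, and also by $(s,i)$. There are at most $2\log d$ values of $i$. We label the edge $uv$ by the $\lambda$-block of $u$. This block does not contain $v$, but it contains at least $r$ neighbours of $v$. The numbers of labels appearing at $u$ and at $v$ are therefore at most
\[\frac{d\log d}{r}\cdot2\log d\qquad\mbox{and}\qquad\frac1\rho\cdot2\log d\cdot\frac dr\]
respectively. Both are at most $1/(2\rho^4)$.

Consider the subgraphs formed by the edges of each label. Together they have at least $\rho dn/2$ edges, and their numbers of vertices add up to at most $n/(2\rho^4)$. So one of them is $\rho^5$-dense. One side of this subgraph lies inside a block, and the other side lies outside it. Since $x<_jy$ for each edge $(x,y)$, the order $<_j$ is idle on this subgraph.
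\qed
\end{proof}

For $J\subseteq[t]$, the \emph{$J$-profile} of an edge is the vector of its $j$-levels for $j\in J$.

\begin{lemma}
\label{profilelemma}
Let $F$ have $n\ge1$ vertices, and let $\mathcal{P}$ be a set of at least $\delta d^2n$ cherries $(u,v,u')$ of $F$. Suppose that, for every $j\in J$, each of them is $j$-regular with $vu'$ as its higher edge. Then there are a vector $\theta$ and a $\delta^2$-dense subgraph $F'$ of $F$ such that every edge of $F'$ is the edge $uv$ of a cherry in $\mathcal{P}$ whose edge $vu'$ has $J$-profile $\theta$.
\end{lemma}
\begin{proof}
We partition $\mathcal{P}$ into groups in two ways. The first is according to $(v,u')$ and gives at most $dn$ groups. The second is according to $u$, the direction $c$ of $vu'$, and the $J$-profile of $vu'$. For each $j\in J$ the end $u$ is light, so $\ell_j(v,u')=\ell_j(u,u')$ is a jump of $(u,c)$. Hence the second partition has at most $dn(\log d)^t$ groups.

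As long as some nonempty group has fewer than $2\delta^2d$ remaining cherries, delete them. Fewer than $4\delta^2d^2n(\log d)^t\le|\mathcal{P}|$ cherries are deleted in all. Let $\theta$ be the $J$-profile of $vu'$ in some remaining cherry, and let $F'$ be formed by the edges $uv$ of all remaining cherries with this profile. The profile is constant on each group. The cherries of a group of the first partition have distinct vertices $u$, and those of a group of the second have distinct vertices $v$. So $F'$ has minimum degree at least $2\delta^2d$.
\qed
\end{proof}

A step of a walk in $G$ is an \emph{up step} if it goes from $X_d$ to $Y_d$, and a \emph{down step} otherwise. A walk is \emph{$J$-rising} if its edges have distinct directions and, for each $j\in J$, it has a unique edge of largest $j$-level, traversed as an up step. If that level is $s$, the walk stays in the lower half of one $s$-block before this step and in the upper half afterwards. So the first vertex of a $J$-rising walk precedes its last vertex in $<_j$ for every $j\in J$.

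\begin{lemma}
\label{walklemma}
Let $\emptyset\ne J\subseteq[t]$ and $\delta'=\delta^{5\cdot8^{|J|}}$, and suppose that $\delta'd\ge1$. Every $\delta$-dense subgraph $F$ contains one of the following:
\begin{enumerate}
\item[(a)] a $\delta'$-dense subgraph on which $<_j$ is idle for some $j\in J$;
\item[(b)] a $J$-rising walk whose first and last steps are down steps.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $|J|$. Let $n=|V(F)|$, and suppose that (a) fails. By Lemma \ref{idlelemma} applied with $\delta^4$, for each $j\in J$ fewer than $\delta^4d^2n$ cherries are not $j$-regular. Say that an edge \emph{dominates} another if it is higher for every $j\in J$. Call a cherry \emph{mixed} if it is $j$-regular for every $j\in J$ and neither of its edges dominates the other. When $|J|=1$, no cherry is mixed.

\textbf{case 1}: Fewer than $\delta^3d^2n$ cherries are mixed. Then there are at most $2\delta^3d^2n$ cherries in which neither edge dominates the other. Let $M_v$ be the set of edges at $v$ which dominate at most one other edge at $v$. Counting ordered pairs inside each $M_v$ gives
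\[\sum_v|M_v|(|M_v|-3)\le2\delta^3d^2n .\]
If every edge belonged to some $M_v$, the average of $|M_v|$ would be at least $\delta d\ge6$. By convexity the sum would then be at least $\delta^2d^2n/2$, a contradiction. So some edge $(x,y)$ dominates two edges at $x$ and two edges at $y$. Among these we can choose $y'x$ and $yx'$ with different directions. The walk $y',x,y,x'$ satisfies (b).

\textbf{case 2}: At least $\delta^3d^2n$ cherries are mixed. By averaging, there are a partition $J=J_1\cup J_2$ into nonempty sets, a partition $[d]=D_1\cup D_2$, and a set $\mathcal{P}$ of at least $2^{-t-3}\delta^3d^2n>2\delta^4d^2n$ mixed cherries $(u,v,u')$ such that
\begin{itemize}
\item all the middle vertices $v$ lie on the same side;
\item $uv$ is the higher edge for $j\in J_1$, and $vu'$ is the higher edge for $j\in J_2$;
\item the direction of $uv$ lies in $D_1$, and that of $vu'$ lies in $D_2$.
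\end{itemize}
A \emph{left extension} of such a cherry is a $J_1$-rising walk in $F$ which begins with a down step, ends with the step from $u$ to $v$, uses only directions in $D_1$, and has all its edges lower than $vu'$ for every $j\in J_2$. A \emph{right extension} is a $J_2$-rising walk in $F$ which begins with the step from $v$ to $u'$, ends with a down step, uses only directions in $D_2$, and has all its edges lower than $uv$ for every $j\in J_1$.

Suppose that at least $\delta^4d^2n$ cherries of $\mathcal{P}$ have no left extension. Apply Lemma \ref{profilelemma} to them, with $J_2$ and $\delta^4$, to obtain $\theta$ and a $\delta^8$-dense subgraph $F'$. Every edge of $F'$ has its direction in $D_1$, and its $j$-level is less than $\theta_j$ for all $j\in J_2$. Since (a) fails, the induction hypothesis gives a $J_1$-rising walk in $F'$ which begins and ends with down steps. Deleting its last step if necessary, we make it end on the side of the middle vertices, and it remains $J_1$-rising. Its last edge is the edge $uv$ of a cherry which has no left extension and whose edge $vu'$ has $J_2$-profile $\theta$. But the walk is a left extension of this cherry, a contradiction.

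The same argument, applied to the reversed cherries and deleting the first step if necessary, shows that fewer than $\delta^4d^2n$ cherries of $\mathcal{P}$ have no right extension. So some cherry has both extensions. Join them at $v$. For $j\in J_1$, the highest edge of the left extension is at least as high as $uv$, and so it is higher than every edge of the right extension. The symmetric statement holds for $j\in J_2$. The joined walk therefore satisfies (b).
\qed
\end{proof}

\begin{theorem}
\label{lowertheorem}
For all sufficiently large $d$, every subgraph $G$ of $H_d$ with at least $2^{-\sqrt{\log d}}|E(H_d)|$ edges satisfies $\boxi(G)\ge\frac18\sqrt{\log\log d}$.
\end{theorem}
\begin{proof}
Adding isolated vertices does not increase boxicity, so we may take $G$ to be spanning. By Lemma \ref{boxlemma}, its edge set is a $t$-relation with $t=2\boxi(G)$. Suppose that $t<\frac14\sqrt{\log\log d}$. Define
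\[\delta_t=2^{-\sqrt{\log d}}(64\log d)^{-t}\qquad\mbox{and}\qquad\delta_{i-1}=\delta_i^{5\cdot8^i}\quad(1\le i\le t).\]
Since $\prod_{i=1}^t(5\cdot8^i)\le2^{6t^2}\le(\log d)^{3/8}$, we have $\log(1/\delta_0)\le2(\log d)^{7/8}$ for large $d$. In particular, $\delta_0d\ge3$.

Choose a smallest set $J\subseteq[t]$ for which there is a $\delta_{|J|}$-dense subgraph $F$ on which $<_j$ is idle for all $j\notin J$. Such a set exists, because $G$ is $\delta_t$-dense. Deleting a vertex of degree less than $3$ preserves the density condition, so we may assume that $F$ has minimum degree at least $3$.

If $J=\emptyset$, then the vertices of $F$ induce a complete bipartite graph in $G$, which is impossible in a hypercube. So $J\neq\emptyset$. By the minimality of $J$, outcome (b) of Lemma \ref{walklemma} holds. Deleting the first step of that walk leaves a $J$-rising walk from a vertex $x\in X_d$ to a different vertex $x'\in X_d$. Let $y$ be any neighbour of $x'$ in $F$. For $j\in J$ we have $x<_jx'<_jy$. For $j\notin J$ we have $x<_jy$, because $<_j$ is idle on $F$. Hence $y$ is adjacent to $x$. So $x$ and $x'$ have at least three common neighbours in $H_d$, a contradiction.
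\qed
\end{proof}

Together, Corollary \ref{boxcorollary} and Theorem \ref{lowertheorem} give $\boxi_\varepsilon(H_d)=(\log\log d)^{\Theta(1)}$ for every fixed $0<\varepsilon<1$.

\begin{remark}
Corollary \ref{boxcorollary} restricts the ways in which the lower bound of \cite{CMS} can be improved. An argument that remains valid after a fixed small proportion of the edges is deleted cannot prove more than $\boxi(H_d)=\Omega((\log\log d)^2)$. We leave open both the order of $\boxi(H_d)$ and the exact exponent of $\log\log d$ in $\boxi_\varepsilon(H_d)$.
\end{remark}

\end{document}
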